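# Hidden convexity of the epidemic burden and globally optimal vaccination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the allocation of vaccine or treatment in a heterogeneous population when the loss is the burden of the epidemic, that is, the weighted endemic prevalence of an SIS model or the weighted final size of an SIR model. This problem is not convex and may have exponentially many local minima. We prove that it has an exact convex reformulation, for every transmission matrix and every separable cost that is convex in the logarithm of the unprotected fraction. We deduce polynomial-time approximation schemes for the global minimum of cost plus loss, for the convex envelope of the Pareto frontier, and for the optimal control of the network SIS equation with importation.

When the cost is the number of doses, the method gives guarantees that do not depend on the number of groups. In the infinite-dimensional SIS model, we show that the optimal infection profiles are nested.

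## 1. Introduction

### 1.1. Motivation

A vaccination campaign can be judged by the reproduction number it achieves, or by the number of people who are still infected afterwards. When the vaccine does not suffice for eradication, the second criterion is the relevant one. It can also take into account that the disease is more severe in some groups.

Delmas, Dronnier and Zitt [5] formalized both criteria for a general SIS model. They proved that optimal strategies exist and that the Pareto frontier is connected. This leaves open how to find an optimal strategy, and how optimal strategies for different budgets are related. For the reproduction number, convexity gives an answer for a large class of costs. In this article we show that, for the same class of costs, the number of infected people also has a convex structure. It appears only after a change of unknowns.

### 1.2. Cost, loss and the lack of convexity

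Consider $n$ types of individuals, and let $\eta_i\in[0,1]$ be the **unprotected** fraction of type $i$. The infected fractions $h_i$ form the greatest solution of
$$h_i=\eta_i\, f\Big(b_i+\sum_j K_{ij}h_j\Big). \tag{1}$$
Here $K$ is any non-negative matrix and $b\ge0$ is an external force of infection. The choice $f(u)=u/(1+u)$ gives the SIS endemic state, and $f(u)=1-e^{-u}$ gives the SIR final size. The loss and the cost are
$$\mathfrak I(\eta)=\sum_i w_ih_i,\qquad C(\eta)=\sum_i\kappa_i(\eta_i).$$
We want to minimize $C+\mathfrak I$, and to compute the Pareto value
$$\mathfrak I_\star(B)=\inf\{\mathfrak I(\eta): C(\eta)\le B\}.$$

We consider two families of costs.

- A cost is *geometrically convex* if each function $z\mapsto\kappa_i(e^{-z})$ is convex. Examples are $\log(1/\eta_i)$ and $1/\eta_i-1$, possibly with a lower bound on $\eta_i$. The logarithmic cost counts doses in a campaign without records, since $z$ doses per head given at random leave a fraction $e^{-z}$ unprotected.
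- The *dose cost with efficacy* $\rho\in(0,1]$ is $c_i(1-\eta_i)$, under the constraint $\eta_i\ge1-\rho$. It counts doses when nobody is vaccinated twice and a dose protects with probability $\rho$. The uniform cost of [5] is a dose cost with $\rho=1$.

**Example 1.1.** Take the SIS model with two types, $b=(1,0)$, $w=(0,5)$, and $K_{21}=20$ as the only non-zero entry. Only type 1 can be protected, at cost $z=\log(1/\eta_1)$. Then $C+\mathfrak I=z+5f(10e^{-z})$, which has two local minima on $\mathbb R_+$. Independent copies give $2^{n/2}$ local minima.

### 1.3. Literature on optimal allocation

#### 1.3.1. On the reproduction number

Hill and Longini [11] studied the dose cost; see [6] for their conjecture on convexity. By a theorem of Kingman [12], the spectral radius is a convex function of the logarithms of the entries. Preciado et al. [17] used geometric programming to solve allocation problems with spectral objectives. Saha et al. [18] gave bicriteria approximation algorithms for the removal of nodes or edges.

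#### 1.3.2. On the burden

The closest work is that of Mai, La and Battou [14]. They minimize investment plus steady-state infection cost in a network SIS model, and show that this problem is not convex. They give local methods, and convex relaxations that are exact when the infection costs are large enough.

For the SIR final size, see [8] for several populations and [1] for an age-structured model. Bicriteria algorithms are known for cuts [10] and for some stochastic network models [2]. Time-dependent control of network SIS equations is among the problems surveyed in [15]. We know of no earlier polynomial-time method that approaches the global minimum of cost plus burden for a general matrix $K$.

#### 1.3.3. On the tools

Replacing each variable by a probability measure, and coupling these measures through their quantiles, is the standard way to make a submodular function convex. We follow Bach [3], who also added first-order dominance constraints in [4]. Second-order dominance constraints were introduced in optimization by Dentcheva and Ruszczyński [7], and we use Strassen's theorem [20]. The passage from an exchange inequality to nested optima follows Topkis [22].

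We do not reduce our problem to the minimization of one submodular function. The new step is a second-order relaxation of Equation (1), together with the proof that this relaxation loses nothing.

### 1.4. Main results

#### 1.4.1. An exact convex program

The unknowns of the convex program are $n$ probability measures. The $i$-th one is a joint law for the risk of infection and the unprotected fraction of type $i$. The following is proved as Theorem 4.4.

**Theorem 1.2 (Exact convexification).** *Suppose that $b_i>0$ for all $i$, and that the cost is geometrically convex and confines $\eta$ to a compact subset of $(0,1]^n$. Then $\min(C+\mathfrak I)$ is the value of an explicit convex program, and optimal strategies are ratios of quantiles of one of its solutions. With a budget constraint, the value of the program is the convex envelope of $\mathfrak I_\star$.*

No symmetry, irreducibility or spectral condition on $K$ is needed.

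#### 1.4.2. Global optimization in polynomial time

Let $m=\min_if(b_i)$, and set
$$\alpha=\begin{cases}1&\text{for a geometrically convex cost,}\\[2pt] \rho^{-1}\log\frac1{1-\rho}&\text{for a dose cost with }\rho<1,\\[2pt] 1+\log(1/m)&\text{for a dose cost with }\rho=1\text{ and }m>0.\end{cases} \tag{2}$$
For example, $\alpha<1.53$ for an efficacy of 60%, and $\alpha<2.56$ for an efficacy of 90%. The following is proved as Theorem 5.1. The first two cases allow $b=0$.

**Theorem 1.3 (Global optimization).** *In time polynomial in the size of the data, $1/\delta$ and $\log(1/\tau)$, one can compute a strategy $\eta$ such that*
$$\frac1\alpha\,C(\eta)+\mathfrak I(\eta)\le\inf_{\eta'}\big[C(\eta')+\mathfrak I((1+\delta)\eta')\big]+\tau .$$
*Given a budget $B$, one can also compute a random strategy with expected cost at most $\alpha B+\tau$ and expected loss at most $\inf\{\mathfrak I((1+\delta)\eta'):C(\eta')\le B\}+\tau$.*

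The factor $1+\delta$ is a tolerance on the competing strategy. When $m>0$, it changes the loss by a factor of at most $1+\delta/m$. Section 6 gives three applications.

- The problem of [14] with linear investment cost is solved globally, whatever the infection costs.
- Optimal treatment over time in the network SIS equation with importation has a polynomial-time approximation scheme.
- For the uniform cost and the prevalence of [5], with reciprocal contacts and no importation, an expected cost of $O(\log(1/\tau))B$ achieves an expected prevalence of $\mathfrak I_\star(B)+\tau$.

#### 1.4.3. Nested optima

In the infinite-dimensional model of [5], the same structure takes the form of an exchange inequality. It gives the following result, proved as Corollary 7.2.

**Theorem 1.4 (No group loses from a stronger campaign).** *For a geometrically convex cost and positive weights, the infection profiles of the minimizers of $C+\lambda\mathfrak I$ are pointwise non-increasing in $\lambda$. The optimal profile is unique for all but countably many $\lambda$.*

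#### 1.4.4. Limits

Approximating $\mathfrak I_\star(B)$ itself, rather than its convex envelope, is NP-hard even for the logarithmic cost. For dose costs, $\alpha$ cannot be replaced by an absolute constant under the Unique Games Conjecture, unless P = NP. We do not know whether the growth rates in (2) are optimal. Our algorithm uses the ellipsoid method, and we make no claim about its speed in practice.

### 1.5. Structure of the paper

Section 2 describes the model, and Section 3 collects comparison results. The convex program is studied in Section 4 and the algorithm in Section 5. Section 6 contains the applications. Section 7 treats the infinite-dimensional model, and Section 8 the hardness results.

## 2. Setting and notation

Inequalities, products, quotients and minima ($\wedge$) of vectors are taken coordinatewise. We write $\Delta=[0,1]^n$.

### 2.1. Saturating maps

A function $\varphi:\Delta\to\mathbb R$ is *saturating* if it is continuous, non-decreasing, and has diminishing returns:
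$$\varphi(y+v)-\varphi(y)\le\varphi(x+v)-\varphi(x)\quad\text{for } 0\le x\le y,\ v\ge0,\ y+v\in\Delta .$$
A smooth function is saturating if its first partial derivatives are non-negative and all its second partial derivatives are non-positive. We use three direct consequences of the definition.

- The function $\varphi$ is submodular: $\varphi(x\wedge y)+\varphi(x\vee y)\le\varphi(x)+\varphi(y)$.
- It is concave on every segment with a non-negative direction, and in particular in each coordinate.
- If $\psi$ is continuous, concave and non-decreasing, then $\psi\circ\varphi$ is saturating.

**Assumption 1 (On the epidemic).** The coordinates of $F:\Delta\to\Delta$ are saturating, and the weights $w_i$ are non-negative.

Equation (1) corresponds to $F_i(h)=f(b_i+(Kh)_i)$. We set $m=\min_iF_i(0)$.

For $\eta\in\mathbb R_+^n$, the *profile* $h_\eta$ is the greatest fixed point of $h\mapsto1\wedge\eta F(h)$ in $\Delta$, and $\mathfrak I(\eta)=\sum_iw_ih_{\eta,i}$. By Tarski's theorem, $h_\eta$ dominates every $h\in\Delta$ with $h\le\eta F(h)$. It is therefore non-decreasing in $\eta$ and in $F$. A *strategy* is an element of $\Delta$. For a strategy, the truncation at $1$ plays no role.

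### 2.2. Costs

**Assumption 2 (On the cost).** Each $\kappa_i:[0,1]\to[0,\infty]$ is non-increasing and lower semicontinuous, with $\kappa_i(1)=0$. Each is of one of the three kinds in (2), and $\alpha$ denotes the largest of the corresponding constants.

An infinite cost encodes a constraint. In particular, a type that cannot be protected has the geometrically convex cost equal to $+\infty$ on $[0,1)$.

## 3. Preliminary results

### 3.1. Comparison of profiles

**Lemma 3.1 (Supersolutions).** *Suppose that $m>0$. If $\eta,\hat h\in\Delta$ and $\hat h\ge\eta F(\hat h)$, then*
$$h_{(1+\delta)\eta}\le(1+\delta/m)\,\hat h\quad\text{for all }\delta\ge0.$$
*In particular, $h_\eta$ is the only solution of $h=\eta F(h)$.*

*Proof.* Put $h=h_{(1+\delta)\eta}$, and let $t$ be the largest number in $[0,1]$ with $th\le\hat h$. Concavity on the segment $[0,h]$ and $F\le1$ give $F(th)\ge(t+(1-t)m)F(h)$. Hence
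$$\hat h\ge\eta F(th)\ge\frac{t+(1-t)m}{1+\delta}\,h .$$
The fraction is at most $1$, so it is at most $t$. This means that $t\ge m/(m+\delta)$. ∎

The next lemma allows us to add a small importation when $m=0$.

**Lemma 3.2 (Small importation).** *Let $F$ be $A$-Lipschitz for the sup-norm, with $A\ge1$. For $\delta,\tau\in(0,1]$, set $\omega=\delta/(6A)$ and $\varepsilon=\tau\omega^{n+1}$. If $\eta\in[0,2]^n$ and $h\in\Delta$ satisfy $h\le\eta F(h)+\varepsilon$, then $h\le h_{(1+\delta)\eta}+\tau$.*

*Proof.* Let $\theta_k=\tau\omega^k$. One of the $n+1$ intervals $(\theta_{k+1},\theta_k]$, $0\le k\le n$, contains no coordinate of $h$. For this $k$, let $h'$ be obtained from $h$ by setting to zero the coordinates that are at most $\theta_k$. Then $0\le h-h'\le\theta_{k+1}$. If $h'_i>0$, we have
$$h'_i\le\eta_iF_i(h')+2A\theta_{k+1}+\varepsilon\le\eta_iF_i(h')+3A\omega\theta_k\le\eta_iF_i(h')+\frac\delta2h'_i .$$
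Thus $h'\le(1+\delta)\eta F(h')$, so $h'\le h_{(1+\delta)\eta}$. Finally, $h\le h'+\tau$. ∎

### 3.2. Quantiles and the increasing concave order

All random variables below are bounded. We denote by $Q_X$ the quantile function of $X$ on $(0,1)$. We write $X\preceq X'$ if $\mathbb E[X\wedge a]\le\mathbb E[X'\wedge a]$ for all real $a$. We use two classical theorems.

**Strassen's theorem** ([20]; see [19, Chapter 4]). We have $X\preceq X'$ if and only if the two laws admit a coupling with $\mathbb E[X\mid X']\le X'$.

**Rearrangement inequality** ([13]; see [3, Proposition 4]). If $\varphi$ is continuous and submodular on a product of compact intervals, then every random vector $X$ with values in this product satisfies
$$\widehat\varphi(X):=\int_0^1\varphi\big(Q_{X_1}(s),\dots,Q_{X_n}(s)\big)\,ds\le\mathbb E[\varphi(X)]. \tag{3}$$

Thus $\widehat\varphi(X)$ is the minimum of $\mathbb E[\varphi]$ over all couplings of the marginal laws of $X$. A mixture of couplings is a coupling of the mixtures, so $\widehat\varphi$ is a convex function of these laws.

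**Lemma 3.3 (Monotonicity).** *Let $\varphi$ be saturating, and let $X,X'$ take values in $\Delta$. If $X_j\preceq X'_j$ for every $j$, then $\widehat\varphi(X)\le\widehat\varphi(X')$.*

*Proof.* Only the marginal laws matter. We may therefore take $X'_j=Q_{X'_j}(U)$ for a single uniform variable $U$. Given $X'$, draw the variables $X_j$ independently, using the couplings from Strassen's theorem. Jensen's inequality, applied in one coordinate at a time, gives
$$\mathbb E[\varphi(X)\mid X']\le\varphi(\mathbb E[X\mid X'])\le\varphi(X').$$
Take expectations and use (3). ∎

## 4. The convex program

In this section, Assumptions 1 and 2 hold and $m>0$.

### 4.1. Plans

Fix a compact set $\Gamma\subset[m,1]$ that contains $m$ and $1$. For each $i$, fix a compact set $E_i\subset(0,1]$ that contains $1$ and on which $\kappa_i$ is finite. These sets will be intervals for the exact result and finite grids for the algorithm.

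For $x\in[m,1]$, let $\lfloor x\rfloor$ be the largest point of $\Gamma$ not exceeding $x$. Let $\langle x\rangle$ be the random variable with mean $x$ whose values are the nearest points of $\Gamma$ below and above $x$. For $a\in\Gamma$, the function $x\mapsto x\wedge a$ is affine on each gap of $\Gamma$. Hence
$$\mathbb E[\langle x\rangle\wedge a]=x\wedge a\qquad(a\in\Gamma). \tag{4}$$

**Definition 4.1.** A *plan* $q=(q_1,\dots,q_n)$ consists of a probability measure $q_i$ on $\Gamma\times E_i$ for each $i$. Let $(G_i,Y_i)$ have law $q_i$, and put
$$H_i=Y_iG_i,\qquad g_i(s)=Q_{G_i}(s),\qquad h_i(s)=Q_{H_i}(s).$$
The cost and the loss of the plan are the linear functions
$$C(q)=\sum_i\mathbb E[\kappa_i(Y_i)],\qquad\mathfrak I(q)=\sum_iw_i\,\mathbb E[H_i].$$
The plan is *feasible* if
$$\int_0^1F_i(h(s))\wedge a\;ds\le\mathbb E[G_i\wedge a]\qquad\text{for all $i$ and all }a\in\Gamma. \tag{5}$$
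It is *tight* if equality holds in all these constraints.

The left-hand side of (5) is $\widehat{F_i\wedge a}\,(H)$. It is convex in $q$ by Section 3.2. It is also continuous for weak convergence, because quantile functions then converge almost everywhere. **The feasible plans therefore form a compact convex set**, on which $\mathfrak I$ is continuous and $C$ is lower semicontinuous.

Every strategy $\eta\in\prod_iE_i$ gives a feasible plan with the same cost and loss. Indeed, take $Y_i=\eta_i$ and $G_i=\langle F_i(h_\eta)\rangle$. Then $\mathbb E[H_i]=h_{\eta,i}$, so $H_i\preceq h_{\eta,i}$ by Jensen's inequality. Lemma 3.3 and (4) give (5).

### 4.2. Optimal plans can be made tight

We introduce a second linear objective:
$$S(q)=\sum_i\mathbb E[2G_i-G_i^2].$$

**Proposition 4.2 (Tightening).** *If $q$ is feasible and not tight, there is a feasible plan $q'$ with the same laws of the $Y_i$ such that $\mathfrak I(q')\le\mathfrak I(q)$ and $S(q')<S(q)$.*

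*Proof.* Let $G'_i$ have the law of $\langle F_i(h(U))\rangle$, where $U$ is uniform and the rounding uses independent randomness. By (4) and (5), for $a\in\Gamma$,
$$\mathbb E[G'_i\wedge a]=\int_0^1F_i(h(s))\wedge a\;ds\le\mathbb E[G_i\wedge a]. \tag{6}$$
Both $G_i$ and $G_i'$ take values in $\Gamma$. The two outer terms of (6) are thus affine in $a$ on each component of the complement of $\Gamma$. They equal $a$ for $a\le m$ and are constant for $a\ge1$. So the inequality between them holds for all $a$, that is, $G'_i\preceq G_i$.

Couple $G_i'$ with $G_i$ by Strassen's theorem, conditionally independently of $Y_i$ given $G_i$. Then
$$\mathbb E[G'_i\mid G_i,Y_i]\le G_i .$$
Let $q'_i$ be the law of $(G'_i,Y_i)$, and put $H'_i=Y_iG'_i$. We have $\mathbb E[H_i'\mid G_i,Y_i]\le H_i$. This gives $\mathfrak I(q')\le\mathfrak I(q)$ and $H'_i\preceq H_i$. By Lemma 3.3 and the equality in (6),
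$$\widehat{F_i\wedge a}\,(H')\le\widehat{F_i\wedge a}\,(H)=\mathbb E[G'_i\wedge a]\qquad(a\in\Gamma).$$
Hence $q'$ is feasible.

The function $x\mapsto 2x-x^2$ is strictly concave and strictly increasing on $[0,1]$. Thus $S(q')\le S(q)$, with equality only if $G'_i=G_i$ almost surely for all $i$. In that case (6) would show that $q$ is tight. ∎

Consider either of the convex problems
$$\min\big(C(q)+\mathfrak I(q)\big),\qquad\qquad\min\{\mathfrak I(q):C(q)\le B\}, \tag{7}$$
over feasible plans. By compactness, we can choose a minimizer for which $S$ is smallest among all minimizers. By Proposition 4.2, **this minimizer is tight**.

### 4.3. From a tight plan to strategies

**Proposition 4.3 (Ratios of quantiles).** *Let $q$ be a tight plan, and set $\eta(s)=h(s)/g(s)$. Then $\eta_i(s)\in[\min E_i,1]$, and the following properties hold.*

1. *For almost every $s$, we have $h(s)\ge\eta(s)\lfloor F(h(s))\rfloor$. If $\Gamma=[m,1]$, then $h(s)=h_{\eta(s)}$ for almost every $s$.*
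2. *We have $\int_0^1C(\eta(s))\,ds\le\alpha\,C(q)$.*

*Proof.* The inequalities $(\min E_i)G_i\le H_i\le G_i$ pass to the quantiles. This gives the range of $\eta_i(s)$.

By tightness and the argument following (6), $G_i$ has the law of $\langle F_i(h(U))\rangle$. This variable is at least $\lfloor F_i(h(U))\rfloor$, which is a non-decreasing function of $U$. Hence $g_i(s)\ge\lfloor F_i(h(s))\rfloor$ almost everywhere.

If $\Gamma=[m,1]$, there is no rounding, and $g(s)=F(h(s))$ almost everywhere. Then $h(s)=\eta(s)F(h(s))$, and Lemma 3.1 identifies $h(s)$ with $h_{\eta(s)}$. This proves Property 1.

We prove Property 2 for each type separately, and drop the index $i$.

*Geometrically convex cost.* The function $\phi(z)=\kappa(e^{-z})$ is convex and lower semicontinuous on $[0,-\log\min E]$. It is therefore the increasing limit of finite convex functions $\phi_k$ defined on $\mathbb R$. The function $(x,y)\mapsto\phi_k(x-y)$ is submodular. Applying (3) to $(\log G,\log H)$ gives
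$$\int_0^1\phi_k\big(\log g(s)-\log h(s)\big)\,ds\le\mathbb E[\phi_k(\log G-\log H)].$$
Let $k\to\infty$ to obtain $\int_0^1\kappa(\eta(s))\,ds\le\mathbb E[\kappa(Y)]$.

*Dose cost.* Suppose that a function $\psi$ satisfies
$$1-y\le\psi(x)-\psi(yx)\le\alpha(1-y)\qquad\text{for }x\in[m,1],\ y\in[\min E,1]. \tag{8}$$
Since $g$ and $h$ have the same laws as $G$ and $H$, we then get
$$\int_0^1(1-\eta(s))\,ds\le\mathbb E[\psi(G)]-\mathbb E[\psi(H)]\le\alpha\,\mathbb E[1-Y].$$
If $\rho<1$, then $\psi=\log$ satisfies (8), because $-\log y$ is convex on $[1-\rho,1]$.

If $\rho=1$, take $\psi(x)=x/m$ for $x\le m$ and $\psi(x)=1+\log(x/m)$ for $x\ge m$. This function is concave. The tangent at $x$ gives $\psi(x)-\psi(yx)\ge x\psi'(x)(1-y)=1-y$. The chord from $0$ to $x$ gives $\psi(x)-\psi(yx)\le(1-y)\psi(1)$. So (8) holds. ∎

**Theorem 4.4 (Exact convexification).** *Suppose that $m>0$, and that each $\kappa_i$ is geometrically convex and finite exactly on an interval $E_i=[\underline\eta_i,1]$, with $\underline\eta_i>0$. Take $\Gamma=[m,1]$.*

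1. *The value of the first problem in (7) is $\min_\eta(C+\mathfrak I)$. For a tight minimizer, almost every strategy $\eta(s)$ attains this minimum.*
2. *The value of the second problem in (7) is the greatest convex minorant of $\mathfrak I_\star$ on $\mathbb R_+$, evaluated at $B$.*

*Proof.* Every strategy of finite cost gives a feasible plan, so both problems are relaxations. Conversely, for a tight plan, Proposition 4.3 gives
$$\int_0^1\mathfrak I(\eta(s))\,ds=\mathfrak I(q),\qquad\int_0^1C(\eta(s))\,ds\le C(q).$$
This proves the first assertion.

The value $v(B)$ of the second problem is a convex minorant of $\mathfrak I_\star$. Let $\ell$ be the greatest such minorant. It is bounded and convex on $\mathbb R_+$, hence non-increasing. For a tight minimizer, Jensen's inequality gives
$$v(B)=\int_0^1\mathfrak I(\eta(s))\,ds\ge\int_0^1\ell\big(C(\eta(s))\big)\,ds\ge\ell(B).\qquad∎$$

## 5. A polynomial-time algorithm

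We now allow $m=0$.

**Assumption 3 (On the data).** The weights are rational. The map $F$ sends rational vectors to rational vectors and can be evaluated in polynomial time. A rational Lipschitz constant $A\ge1$ of $F$ is given. At a rational point, one can decide in polynomial time whether $\kappa_i$ is finite, and compute it with error $2^{-k}$ in time that is also polynomial in $k$.

**Theorem 5.1 (Global optimization).** *Suppose that Assumptions 1–3 hold. Let $\delta,\tau\in(0,1]$ and $B\ge0$ be rational. In time polynomial in the size of the data, $1/\delta$ and $\log(1/\tau)$, one can compute:*

1. *a strategy $\eta$ such that*
$$\alpha^{-1}C(\eta)+\mathfrak I(\eta)\le\inf_{\eta'\in\Delta}\big[C(\eta')+\mathfrak I((1+\delta)\eta')\big]+\tau;$$
2. *a random strategy $\eta$, with polynomially many values, such that*
$$\mathbb E[C(\eta)]\le\alpha B+\tau,\qquad\mathbb E[\mathfrak I(\eta)]\le\inf\{\mathfrak I((1+\delta)\eta'):\eta'\in\Delta,\ C(\eta')\le B\}+\tau .$$

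*If the costs can be evaluated exactly, the term $\tau$ in the bound on $\mathbb E[C(\eta)]$ can be omitted.*

*Proof.* After rescaling the weights, the costs, $B$ and $\tau$, we may assume that $\sum_iw_i\le1$.

*Step 1: The grids.* Put $r=1+\delta/7$, so that $r^3\le1+\delta$. Let $\varepsilon$ be given by Lemma 3.2 for the parameters $\delta/7$ and $\tau$, and put $\varepsilon'=\varepsilon/4$. We apply Section 4 to the saturating map
$$\tilde F=1\wedge r(F+\varepsilon').$$
It satisfies $\tilde m:=\min_i\tilde F_i(0)\ge\max(m,\varepsilon')$, so its constant in (2) is at most $\alpha$. With $k$ ranging over $\mathbb N$, take
$$\Gamma=\{\tilde m\}\cup\{r^{-k}:r^{-k}\ge\tilde m\},\qquad E_i=\{r^{-k}:r^{-k}\ge\varepsilon',\ \kappa_i(r^{-k})<\infty\}.$$
These sets have $O(\delta^{-1}\log(1/\varepsilon'))$ elements. Moreover, $\log(1/\varepsilon')=O(n\log(2A/\delta)+\log(1/\tau))$.

*Step 2: Every competitor gives a plan.* Let $\eta'$ be a strategy of finite cost. Round it upwards to $\eta''\in\prod_iE_i$. Then $C(\eta'')\le C(\eta')$ and $\eta''\le r(\eta'+\varepsilon')$. The profile $\tilde h$ of $\eta''$ for $\tilde F$ satisfies
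$$\tilde h=\eta''\tilde F(\tilde h)\le r^2\eta'F(\tilde h)+(r^2+r)\varepsilon'\le r^2\eta'F(\tilde h)+\varepsilon .$$
By Lemma 3.2, $\tilde h\le h_{r^3\eta'}+\tau$. So there is a feasible plan with cost at most $C(\eta')$ and loss at most $\mathfrak I((1+\delta)\eta')+\tau$.

*Step 3: Solving the program.* A plan is now a vector of polynomial dimension. Each $H_j$ takes values in a fixed finite set. For $\varphi=\tilde F_i\wedge a$, we describe $\widehat\varphi(H)$ by the greedy formula, as in [3].

Consider a maximal chain $x^0<x^1<\dots<x^N$ in the product of these finite sets. Its step $t$ raises one coordinate $j_t$ to its next value. Associate with this chain the affine function of $q$
$$\varphi(x^0)+\sum_{t=1}^N\mathbb P\big(H_{j_t}\ge x^t_{j_t}\big)\,\big(\varphi(x^t)-\varphi(x^{t-1})\big).$$
By submodularity, this is at most $\mathbb E[\varphi(H)]$ for every coupling, hence at most $\widehat\varphi(H)$. Equality holds when the chain lists the probabilities in non-increasing order.

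Thus (5) is a system of linear inequalities whose coefficients have polynomial size. A violated inequality, if there is one, is found by sorting. By the equivalence of separation and optimization [9, Theorem 6.4.9], rational linear objectives can be minimized exactly over this polytope in polynomial time.

Replace each $\kappa_i$ on $E_i$ by a rational approximation from below, with error at most $\tau/n$. Solve the relevant problem in (7), and then minimize $S$ over its optimal face. Proposition 4.2 preserves the laws of the $Y_i$, hence also the approximate cost. The resulting plan $q$ is therefore tight.

*Step 4: The output.* The functions $g(s)$, $h(s)$ and $\eta(s)$ are constant on polynomially many intervals. By the choice of $\Gamma$,
$$\lfloor\tilde F\rfloor\ge F^\flat:=1\wedge(F+\varepsilon').$$
Proposition 4.3 gives $h(s)\ge\eta(s)F^\flat(h(s))$ almost everywhere. By Lemma 3.1, $h(s)$ dominates the profile of $\eta(s)$ for $F^\flat$. Since $F^\flat\ge F$, it also dominates $h_{\eta(s)}$. Hence
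$$\mathfrak I(\eta(s))\le\sum_iw_ih_i(s),\qquad\int_0^1\sum_iw_ih_i(s)\,ds=\mathfrak I(q),\qquad\int_0^1C(\eta(s))\,ds\le\alpha\,C(q).$$

For the second assertion, output $\eta(U)$ with $U$ uniform. Its expected cost is at most $\alpha(B+\tau)$, or $\alpha B$ if the costs are exact. Its expected loss is bounded by Step 2.

For the first assertion, output the value of $\eta(s)$ that minimizes $\alpha^{-1}C(\eta(s))+\sum_iw_ih_i(s)$, up to an error $\tau$. The total error is at most $3\tau$. To conclude, replace $\tau$ by a rational number of order $\tau/\alpha$. ∎

**Remark 5.2 (Removing the tolerance).** If $m>0$, Lemma 3.1 gives $\mathfrak I((1+\delta)\eta')\le(1+\delta/m)\mathfrak I(\eta')$. For the unconstrained cost $\sum_ic_i\log(1/\eta_i)$ and any $m\ge0$, we can instead use the competitor $\eta'/(1+\delta)$. The first assertion then gives $\min(C+\mathfrak I)$ up to $\delta\sum_ic_i+\tau$.

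**Remark 5.3 (A single strategy under a budget).** Let $\bar C$ and $\bar{\mathfrak I}$ be the two bounds in the second assertion, and let $\theta\in(0,1)$. Average $\theta C/\bar C+(1-\theta)\mathfrak I/\bar{\mathfrak I}$ over the random strategy. One of its values has cost at most $\bar C/\theta$ and loss at most $\bar{\mathfrak I}/(1-\theta)$.

**Remark 5.4 (The SIR model).** The function $f(u)=1-e^{-u}$ is not rational. Let $X$ be a Gamma variable with mean $1$ and variance $N^{-2}$. Then
$$f_N(u):=\mathbb E[f(uX)]=1-(1+u/N^2)^{-N^2}$$
is rational and concave. Concavity of $f$ gives $f\ge f_N\ge\mathbb E[X\wedge1]f\ge(1-1/N)f$. Running the algorithm with $1\wedge f_N/(1-1/N)$, for $N$ of order $1/\delta$, only changes $\delta$ by a constant factor. So Theorem 5.1 applies to the final size.

## 6. Applications

In this section and the following ones, $f(u)=u/(1+u)$. Numerical data for algorithms are rational.

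### 6.1. Investments that reduce susceptibility

In the model of [14], an investment $s_i\ge0$ multiplies the force of infection on node $i$ by $y_i=1/(1+a_is_i)$, where $a_i>0$. The steady state is the greatest solution of
$$p_i=f\big(y_i\,(b_i+(Kp)_i)\big).$$
The same equation describes an increase of the recovery rates.

**Corollary 6.1.** *In time polynomial in the size of the data and $1/\delta$, one can compute investments that minimize $\sum_i(s_i+w_ip_i)$ up to a factor $1+\delta$ and an additive error $\delta\sum_i1/a_i$.*

*Proof.* Choose $M>\max_i(b_i+\sum_jK_{ij})$, and add an auxiliary type $i'$ of weight zero for each $i$. Set
$$F_{i'}(h)=\frac1M\Big(b_i+\sum_jK_{ij}h_j\Big),\qquad F_i(h)=f(Mh_{i'}).$$
Only the auxiliary types can be protected, with $\eta_{i'}=y_i$. The cost $(1/\eta_{i'}-1)/a_i$ is geometrically convex.

Apply Theorem 5.1 with tolerance $r=1+\delta/6$. Given investments $s$, use the competitor $\eta'_{i'}=y_i/r^2$. Its cost is $r^2\sum_is_i+(r^2-1)\sum_i1/a_i$. The profile $h=h_{r\eta'}$ satisfies
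$$h_i/r\le f\Big(y_i\Big(b_i+\sum_jK_{ij}h_j/r\Big)\Big),$$
so $h_i\le rp_i$. Since $r^2\le1+\delta/2$, it suffices to take $\tau\le\frac\delta2\sum_i1/a_i$. ∎

### 6.2. Optimal control of the network SIS equation

Consider measurable treatment rates $u_i(t)\in[0,\bar u_i]$, and the equation
$$\dot p_i=(1-p_i)\Big(b_i+\sum_j\beta_{ij}p_j\Big)-(\gamma_i+u_i(t))\,p_i,$$
with non-negative coefficients. The objective is
$$\int_0^T\sum_i\big(w_ip_i(t)+c_i(u_i(t))\big)\,dt .$$
Each $c_i$ is continuous, convex and non-decreasing, vanishes at $0$, and can be evaluated as in Assumption 3. Choose the unit of time so that $b_i+\gamma_i+\bar u_i+\sum_j\beta_{ij}\le1$ for all $i$.

**Corollary 6.2.** *Suppose that $m_0=\min_i(b_i\wedge p_i(0))>0$. In time polynomial in the size of the data, $T$, $1/m_0$ and $1/\delta$, one can compute a piecewise constant control whose objective is within a factor $1+\delta$ of the infimum over all controls.*

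*Proof.* Since $\dot p_i\ge b_i-p_i$, we have $p\ge m_0$ at all times. Take a time step $\sigma=T/N\le1$, and define
$$\Phi_i(x)=(1-\sigma\gamma_i)x_i+\sigma(1-x_i)\Big(b_i+\sum_j\beta_{ij}x_j\Big).$$
The map $\Phi$ sends $\Delta$ to itself, its coordinates are saturating, and $\Phi(0)\ge\sigma m_0$.

Given a control, let $u^k$ be its average over the $k$-th step, and put $\eta^k=1/(1+\sigma u^k)$. Define
$$h^0=p(0),\qquad h^k=\eta^k\Phi(h^{k-1}).$$
This is a system satisfying Assumption 1, with $nN$ types $(i,k)$. We give type $(i,k)$ the weight $\sigma w_i$ and the cost $\sigma c_i((1/\eta-1)/\sigma)$, for $\eta\ge1/(1+\sigma\bar u_i)$. This cost is geometrically convex. By Jensen's inequality, the discrete cost is at most the continuous one, with equality when the control is constant on each step.

It remains to compare the losses. With absolute implied constants, we have
$$p(k\sigma)=\eta^k\Phi\big(p((k-1)\sigma)\big)+O(\sigma^2).$$
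The relative error of one step is therefore $O(\sigma^2/m_0)$. The map $x\mapsto\eta^k\Phi(x)$ is non-decreasing, and $\Phi(tx)\ge t\Phi(x)$ for $t\in[0,1]$. Hence it does not increase the distance $\max_i|\log(x_i/x'_i)|$, and the relative errors add up.

It follows that the discrete and continuous losses agree up to a factor $\exp(O((T+1)\sigma/m_0))$, uniformly over all controls. Choose $\sigma$ to be a small multiple of $\delta m_0/(T+1)$, and apply Theorem 5.1 and Remark 5.2. The additive error can be absorbed, since the objective is at least $Tm_0\sum_iw_i$. ∎

### 6.3. The uniform cost with reciprocal contacts

We now take a perfect vaccine and no importation, as in [5]. Let $\mu$ be a positive probability vector. In (1), set $b=0$ and $w=\mu$, and let $C(\eta)=\sum_i\mu_i(1-\eta_i)$.

**Corollary 6.3.** *Suppose that $\mu_iK_{ij}=\mu_jK_{ji}$ for all $i,j$. In time polynomial in the size of the data and $1/\tau$, one can compute a random strategy such that*
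$$\mathbb E[C(\eta)]\le\big(2+2\log(1/\tau)\big)B,\qquad\mathbb E[\mathfrak I(\eta)]\le\mathfrak I_\star(B)+3\tau .$$

*Proof.* Let $\mathfrak I_\varepsilon$ be the loss when $b_i=\varepsilon$ for all $i$. We first show that
$$\mathfrak I\le\mathfrak I_\varepsilon\le\mathfrak I+\sqrt\varepsilon. \tag{9}$$
Fix $\eta$. Let $g$ and $g'$ be the greatest solutions of $g=f(K(\eta g))$ and $g'=f(\varepsilon+K(\eta g'))$. Put $d=g'-g\ge0$. Applying $f^{-1}$ to both equations and subtracting gives
$$\frac d{(1-g)(1-g')}=\varepsilon+K(\eta d).$$

By [5, Proposition 8.2], the matrix $K\operatorname{Diag}(\eta(1-g)^2)$ has spectral radius at most $1$. Since $K$ is self-adjoint in $L^2(\mu)$, this implies
$$\sum_i\mu_i\eta_id_i\,(K(\eta d))_i\le\sum_i\mu_i\eta_i\frac{d_i^2}{(1-g_i)^2}.$$
Multiply the previous identity by $\mu\eta d$ and sum over the types. We get
$$\sum_i\mu_i\eta_i\frac{d_i^3}{(1-g_i)^2(1-g'_i)}\le\varepsilon\sum_i\mu_i\eta_id_i .$$
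By Jensen's inequality, the left-hand side is at least $(\sum_i\mu_i\eta_id_i)^3$. This proves (9).

Now apply Theorem 5.1 to $\mathfrak I_\varepsilon$ with $\varepsilon=\tau^2$, so that $m=\tau^2/(1+\tau^2)$ and $\alpha\le2+2\log(1/\tau)$. Take $\delta=\tau m$, and conclude with Remark 5.2 and (9). ∎

## 7. Nested optima in the infinite-dimensional model

Let $(\Omega,\mathscr F,\mu)$ be a probability space. As in [5, Assumption 2], let $\gamma$ be a bounded positive function, and let $k\ge0$ be a kernel such that
$$\sup_x\int(k(x,y)/\gamma(y))^q\,\mu(dy)<\infty\quad\text{for some }q>1.$$
Put $\mathcal Th(x)=\gamma(x)^{-1}\int k(x,y)h(y)\,\mu(dy)$. A strategy is a measurable function $\eta:\Omega\to[0,1]$. Its profile is $h_\eta=\eta\mathfrak g_\eta$, where $\mathfrak g_\eta$ is the greatest solution of $g=f(\mathcal T(\eta g))$.

We use two results from [5, Lemmas 3.1 and 8.3]. The set of strategies is weakly sequentially compact. If $\eta_n\to\eta$ weakly, then $h_{\eta_n}\to h_\eta$ weakly.

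**Theorem 7.1 (Exchange inequality).** *Let $\eta^1$ and $\eta^2$ be positive strategies. There are strategies $\eta^-$ and $\eta^+$, lying pointwise between $\eta^1$ and $\eta^2$, such that almost everywhere*
$$\eta^-\eta^+\ge\eta^1\eta^2,\qquad h_{\eta^-}\le h_{\eta^1}\wedge h_{\eta^2},\qquad h_{\eta^-}+h_{\eta^+}\le h_{\eta^1}+h_{\eta^2}.$$

*Proof. Step 1: With importation.* Fix $\varepsilon>0$, and consider the equation $g=f(\varepsilon+\mathcal T(\eta g))$. The argument of Lemma 3.1, with $\delta=0$ and $m=f(\varepsilon)$, shows that every non-negative bounded supersolution dominates its greatest solution.

Let $g^j$ be the solution for $\eta^j$. Put $h^j=\eta^jg^j$ and $\bar\eta=\eta^1\vee\eta^2$. The iterates of the monotone map
$$g\mapsto f\big(\varepsilon+\mathcal T(h^1\wedge h^2\wedge\bar\eta g)\big),$$
started from $1$, decrease to a fixed point $g^-$. It satisfies $f(\varepsilon)\le g^-\le g^1\wedge g^2$. Define
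$$h^-=h^1\wedge h^2\wedge\bar\eta g^-,\qquad\eta^-=h^-/g^-,\qquad\eta^+=\eta^1\eta^2/\eta^-,$$
$$\hat g=g^1+g^2-g^-,\qquad\hat h=h^1+h^2-h^-.$$
Then $g^-$ is the solution for $\eta^-$.

We claim that $\eta^\pm$ lie between $\eta^1$ and $\eta^2$, and that $\eta^+\hat g\le\hat h$. By symmetry, consider a point where $\eta^1\le\eta^2$. There $h^-=h^1\wedge\eta^2g^-$, so $\eta^-\in[\eta^1,\eta^2]$, and the same holds for $\eta^+$. There are two cases.

- If $h^-=\eta^2g^-$, then $\eta^+=\eta^1$, and $\hat h=\eta^1g^1+\eta^2(g^2-g^-)\ge\eta^1\hat g$.
- If $h^-=h^1$, then $\eta^+=\eta^2g^-/g^1$ and $\hat h=\eta^2g^2$. The claim becomes $g^-\hat g\le g^1g^2$, which is equivalent to $(g^1-g^-)(g^2-g^-)\ge0$.

Since $h^-\le h^1\wedge h^2$ and $f$ is concave, we have
$$f(\varepsilon+\mathcal T\hat h)\le f(\varepsilon+\mathcal Th^1)+f(\varepsilon+\mathcal Th^2)-f(\varepsilon+\mathcal Th^-)=\hat g .$$
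So $\hat g$ is a supersolution for $\eta^+$. The profile of $\eta^+$ is thus at most $\eta^+\hat g\le\hat h$. This proves the theorem in the presence of importation.

*Step 2: Without importation.* Let $\varepsilon\downarrow0$. The functions $g^j$ decrease to a solution for $\varepsilon=0$ that dominates $\mathfrak g_{\eta^j}$, hence to $\mathfrak g_{\eta^j}$ itself. Along a sequence, the strategies $\eta^\pm$ from Step 1 converge weakly.

Removing the importation only decreases the profiles of $\eta^\pm$. The two inequalities on profiles therefore pass to the limit by weak continuity. The pointwise conditions on $(\eta^-,\eta^+)$ define a closed convex subset of $L^2\times L^2$, so they also pass to the limit. ∎

Let $\kappa$ be a geometrically convex cost as in Assumption 2, with $\kappa(0)=\infty$. Given positive integrable functions $c$ and $w$, set
$$C(\eta)=\int c\,\kappa(\eta)\,d\mu,\qquad\mathfrak I(\eta)=\int w\,h_\eta\,d\mu,\qquad J_\lambda=C+\lambda\mathfrak I .$$

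**Corollary 7.2 (Nested profiles).** *For every $\lambda>0$, the function $J_\lambda$ has a minimizer. If $\lambda_1>\lambda_2>0$ and $\eta^j$ minimizes $J_{\lambda_j}$, then $h_{\eta^1}\le h_{\eta^2}$ almost everywhere. For all but countably many $\lambda$, all minimizers have the same profile.*

*Proof.* The function $\kappa$ is convex, being a convex non-decreasing function of $-\log\eta$. So $C$ is weakly lower semicontinuous. The loss is weakly continuous, and minimizers exist by compactness. They have finite cost, so they are positive almost everywhere.

Let $\lambda_1\ge\lambda_2$, and apply Theorem 7.1. Since $\kappa$ is non-increasing and geometrically convex,
$$\kappa(\eta^-)+\kappa(\eta^+)\le\kappa(\eta^-)+\kappa(\eta^1\eta^2/\eta^-)\le\kappa(\eta^1)+\kappa(\eta^2).$$
Therefore
$$J_{\lambda_1}(\eta^-)+J_{\lambda_2}(\eta^+)\le J_{\lambda_1}(\eta^1)+J_{\lambda_2}(\eta^2)-(\lambda_1-\lambda_2)\big(\mathfrak I(\eta^1)-\mathfrak I(\eta^-)\big).$$
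If $\lambda_1>\lambda_2$, optimality forces $\mathfrak I(\eta^-)\ge\mathfrak I(\eta^1)$. As $h_{\eta^-}\le h_{\eta^1}\wedge h_{\eta^2}$ and $w>0$, we get $h_{\eta^1}=h_{\eta^-}\le h_{\eta^2}$.

If $\lambda_1=\lambda_2$, the same inequality shows that $\eta^-$ is also a minimizer. The concave function $\lambda\mapsto\min J_\lambda$ is differentiable outside a countable set. At a point of differentiability, the loss of every minimizer equals the derivative. Then $h_{\eta^1}=h_{\eta^-}=h_{\eta^2}$. ∎

## 8. Hardness results

We first show that the convex envelope cannot be replaced by the Pareto frontier itself.

**Proposition 8.1 (Exact budgets).** *For the SIS model (1) with logarithmic costs and weights in $\{0,1\}$, it is NP-hard to compute $\mathfrak I_\star(B)$ within an additive error of $1/4$.*

*Proof.* We reduce from the problem of deciding whether a graph with $L\ge1$ edges has a clique of size $k\ge2$. Put $M=(8L)^{2k+2}$ and $B=k+1/2$.

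Each vertex $v$ is a type with $b_v=1$, weight $0$ and cost $z_v=\log(1/\eta_v)/\log M$. Each edge is a type of weight $1$, with no importation, that cannot be protected. It is infected by its two endpoints, with coefficient $2M$. The loss is
$$\sum_{\{u,v\}}f\big(M^{1-z_u}+M^{1-z_v}\big),$$
where the sum runs over the edges.

If a clique exists, take $z_v=1+1/(2k)$ on it and $z_v=0$ elsewhere. The loss is at most $L-\binom k2+\frac14$.

Suppose that there is no clique. For a strategy of cost at most $B$, at most $k$ vertices have $z_v>1-1/(2k+2)$. They span at most $\binom k2-1$ edges. Every other edge contributes at least $f(8L)\ge1-1/(8L)$. The loss is thus at least $L-\binom k2+\frac78$. ∎

Under the Unique Games Conjecture, it is NP-hard to approximate the minimum directed feedback vertex set within any constant factor; see [21]. The preprint [16] announces the same conclusion without the conjecture.

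**Proposition 8.2 (Dose costs).** *Suppose that the first assertion of Theorem 5.1 held for all SIS models with $b=0$ and dose costs, with a constant $\alpha$ independent of the efficacy. Then the minimum directed feedback vertex set could be approximated within a factor $4\alpha$ in polynomial time.*

*Proof.* Consider a directed graph with $n$ vertices and a minimum feedback vertex set $S^*\ne\emptyset$. Let $K$ be four times its adjacency matrix. Take
$$c_i=1,\qquad w_i=4(n+2),\qquad\delta=\tau=1,\qquad1-\rho\le(8n)^{-n-2}.$$
Let $\eta'$ be equal to $1-\rho$ on $S^*$ and to $1$ elsewhere. Every walk with $n+1$ vertices meets $S^*$. So the $(n+1)$-th power of $2\operatorname{Diag}(\eta')K$ has all its row sums below $1$. Since $f(u)\le u$, this gives $h_{2\eta'}=0$.

The computed strategy therefore satisfies $C(\eta)\le\alpha(|S^*|+1)$ and $\mathfrak I(\eta)\le n+1$. Let $S=\{i:\eta_i<1/2\}$, so that $|S|\le2C(\eta)\le4\alpha|S^*|$.

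Suppose that a cycle avoids $S$. The vector $h$ equal to $1/4$ on this cycle and to $0$ elsewhere satisfies $h\le\eta f(Kh)$. Then $\mathfrak I(\eta)\ge n+2$, a contradiction. Hence $S$ is a feedback vertex set. ∎
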